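\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Markov property and Brownian motion for the\\
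random Schr\"odinger evolution at fixed disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Anderson model on $\bZ^d$ with an i.i.d.\ potential that has a bounded density. The strength of the disorder is arbitrary and fixed. We prove that at almost every energy of the absolutely continuous spectrum the long time dynamics is Markovian: the quantum transition probabilities asymptotically satisfy the Chapman--Kolmogorov equation of a reversible Markov process. More generally, products of any number of Green functions obey the constraint $Q^2=1$ of the nonlinear sigma model.

It follows that the heat kernel is the only limit to which the diffusively rescaled particle can converge in probability. Wherever the averaged Green function has a diffusion pole, we obtain the whole limiting process in a typical sample. Successive position measurements converge to the Wiener measure, while the Heisenberg position operators are described by {\it free} Brownian motion. The proof uses no expansion and no small parameter. It compares the evolution with the one in which the potential is resampled at a single site.
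\end{abstract}

\section{Introduction}

Every dissipative equation of macroscopic physics asserts a loss of memory. The heat equation predicts the future of a density from its present value, although the microscopic state contains much more information than this density. Boltzmann postulated such a loss of memory in his hypothesis of molecular chaos. Einstein postulated it when he assumed that the displacements of a Brownian particle in successive time intervals are independent. A derivation of Brownian motion from reversible dynamics has to justify this Markov property, and the distribution of the particle at one time says nothing about it.

For a quantum particle in a static medium the question is sharp. No noise and no heat bath destroy the phases of the wave function, and a particle that returns to an obstacle finds it unchanged. The standard model is the random Schr\"odinger equation
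\be\label{sch}
 i\partial_t\psi_t=H\psi_t,\qquad (H\psi)_x=-\sum_{|y-x|=1}\psi_y+V_x\psi_x,\qquad x\in\bZ^d,
\ee
with independent, identically distributed $V_x$.

Most of what is known about its dynamics concerns potentials of small size $\lambda$. On the time scale $\lambda^{-2}$ the linear Boltzmann equation was derived, in the continuum, by Spohn \cite{Sp} and by Erd\H os and Yau \cite{EY}. Erd\H os, Salmhofer and Yau \cite{ESY1,ESY2} reached the time scale $\lambda^{-2-\kappa}$ and obtained the heat equation in the limit $\lambda\to0$. In their work the loss of memory takes the form that only the ladder graphs survive. Black, Drogin and Hern\'andez \cite{BDH} replaced the graphs by self-consistent equations for the Green function.

Very recently the limit $\lambda\to 0$ has been removed. The preprint \cite{O} proves that for $d\ge3$ and a small, fixed, uniformly distributed potential there is an interval of absolutely continuous spectrum. Yang and Yin \cite{YY} developed these ideas in finite volume. Building on \cite{O}, Gao \cite{G} has given a proof of the heat equation at fixed small disorder in $d=3$. That result concerns a single observation time, and the joint law of successive position measurements is left open there. All these arguments start from the free evolution and rest on quantitative estimates that are available only at weak disorder.

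In this paper we show that the loss of memory does not require weak disorder. It follows from the presence of extended states alone. The Markov property holds at almost every energy of the absolutely continuous spectrum, in every dimension, at every disorder, and arbitrarily close to a mobility edge. So does an infinite family of relations which expresses that the past and the future of the particle are freely independent, given the present.

These relations reduce the derivation of Brownian motion to one scalar statement, the diffusion pole of $\bE|G_{0x}|^2$. From it we derive self-averaging, the Wiener measure for successive measurements, and the limit of all correlation functions of the position, whether time ordered or not. Together with \cite{G}, this gives Brownian motion as a process for (\ref{sch}) at fixed disorder. The limit keeps a trace of quantum mechanics: the position $X(t)$ is asymptotically Gaussian, but the displacement operator $X(t)-X(0)$ follows the semicircle law.

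We do not prove that the diffusion pole is present at all extended energies. This remains open, as does the extension of our results to the continuum.

\section{Statement of the main results}

\subsection{Notations}

We assume throughout that the law of $V_0$ has a bounded density. Let $\om=(V_x)$ and $(T_y\om)_x=V_{x+y}$. The position operator is $X$, and $\mu_\psi$ is the spectral measure of $H$ in a vector $\psi$. Let $G(z)=(H-z)^{-1}$. For almost every $E$ the nontangential boundary values $G_{xy}(E+i0)$ exist almost surely. We set
$$
 J_{xy}:=\im G_{xy}(E+i0),\qquad J_x:=J_{xx},\qquad \Sigma:=\{E\;:\;\bP(J_0>0)>0\}.
$$
Thus $\Sigma$ is the essential support of the absolutely continuous spectrum. Given $E$ and $\eta>0$ we write
$$
 G:=G(E+i\eta),\qquad G^\zeta:=G(E+\eta\zeta),\qquad \rho_x:=\im G_{xx}=\eta\sum_y|G_{xy}|^2 .
$$
The kernel
\be\label{K}
 K_\eta(x,y):=\frac{\eta|G_{xy}|^2}{\rho_x}
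\ee
is stochastic and reversible with respect to $\rho$. It is the position distribution of a particle that is emitted from $x$ with energy $E$ and observed after an exponential time of rate $2\eta$. Functions on $\bZ^d$ are identified with multiplication operators, and $e_\theta(x):=e^{i\theta\cdot x}$.

A bounded random operator $A$ has {\it momentum} $\theta$ if
$$
A_{x+y,x'+y}(\om)=e^{i\theta\cdot y}A_{xx'}(T_y\om).
$$
Momenta add under multiplication. We put $\cT(A):=\bE A_{00}$ and $\|A\|_2^2:=\bE\|A\delta_0\|^2$. By translation invariance, $\cT(AB)=\cT(BA)$ if $AB$ has momentum zero. Consequently $\|A^*\|_2=\|A\|_2$ and $\|BAC\|_2\le\|B\|\,\|A\|_2\|C\|$.

\subsection{Main Theorems}

An exponential time of rate $2b\eta$, $0<b<1$, is the sum of a geometric number of independent exponential times of rate $2\eta$. For a Markov process, $K_{b\eta}$ would therefore be a geometric average of the powers of $K_\eta$. The kernel $K_\eta^n$ describes a particle whose wave function is collapsed to a single site after each of $n$ flights. The first theorem says that these collapses have no effect.

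\begin{theorem}[Markov property]\label{thm:markov}
For almost every $E\in\Sigma$ and every $0<b<1$,
\be\label{CK}
 \lim_{\eta\to0}\;\sup_{\theta}\;\bE\Big|\sum_x e^{i\theta\cdot x}\Big(K_{b\eta}-\sum_{n\ge1}b(1-b)^{n-1}K_\eta^n\Big)(0,x)\Big|^2=0 .
\ee
\end{theorem}

This is the first member of a hierarchy. Fix nonreal numbers $\zeta_0,\dots,\zeta_n$, let $\sigma_j:=\operatorname{sgn}\im\zeta_j$, and let $f_1,\dots,f_n$ be bounded functions on $\bZ^d$. Define an upper triangular matrix $Q_x=(Q_x^{jk})_{0\le j,k\le n}$ by
\be\label{Q}
 Q_x^{jj}:=\sigma_j,\qquad
 Q_x^{jk}:=\frac{\eta^{k-j}}{i\rho_x}\big(G^{\zeta_j}f_{j+1}G^{\zeta_{j+1}}\cdots f_kG^{\zeta_k}\big)_{xx},\quad j<k .
\ee

\begin{theorem}[Sigma model constraint]\label{thm:sigma}
For almost every $E\in\Sigma$ the following holds for all $n$, all $\zeta_j$ and all $x$. If $f_j=e_{\theta_j}$, then $Q_x-Q_0\to0$ and $Q_0^2\to1$ in probability as $\eta\to0$, uniformly in $\theta_1,\dots,\theta_n$.
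\end{theorem}

No length scale has been chosen so far. We now turn to the diffusive scale.

\begin{definition}
An energy $E\in\Sigma$ is {\bf diffusive}, with constant $D=D(E)\ge0$, if
\be\label{pole}
 \lim_{\eta\to0}\eta\sum_xe^{i\sqrt\eta\,\xi\cdot x}\,\bE|G_{0x}|^2=\frac{\bE J_0}{1+D|\xi|^2/2}\qquad\mbox{for all }\xi\in\bR^d .
\ee
\end{definition}

Because of the Markov property, the shape of the right hand side is forced by much weaker information.

\begin{proposition}\label{prop:crit}
For almost every $E\in\Sigma$, each of the following conditions implies that $E$ is diffusive.

(a) The law of $\sqrt\eta\,x$ under $K_\eta(0,\cdot)$ converges in probability to some, possibly random, probability measure on $\bR^d$.

(b) With $m_p(\xi):=\eta\sum_x(\sqrt\eta\,\xi\cdot x)^p\,\bE|G_{0x}|^2/\bE \rho_0$, we have $\lim m_2(\xi)=D|\xi|^2$ and $\limsup m_4(\xi)\le6D^2|\xi|^4$ for some $D$ and all $\xi$.
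\end{proposition}

Define the rescaled Heisenberg position and the associated unitaries by
$$
 X^\eta(t):=\sqrt\eta\;e^{itH/\eta}Xe^{-itH/\eta},\qquad
 w^\eta_\xi(t):=e^{i\xi\cdot X^\eta(t)}e^{-i\xi\cdot X^\eta(0)} .
$$
Let $\bE_D$ be the expectation for a Brownian motion ${\sf x}(t)$ in $\bR^d$ with generator $D\Delta$, started at $0$. Let $S=(S_1,\dots,S_d)$ be freely independent free Brownian motions in an algebra with a tracial state $\tr$. Define the free unitary Brownian motions \cite{Bi}
\be\label{free}
 \rd{\sf w}^D_\xi=i\sqrt{2D}\,(\xi\cdot\rd S)\,{\sf w}^D_\xi-D|\xi|^2{\sf w}^D_\xi\,\rd t,\qquad {\sf w}^D_\xi(0)=1 .
\ee

\begin{theorem}[Brownian motion]\label{thm:BM}
Let $I\subset\Sigma$ be a Borel set on which almost every energy is diffusive. Let $g$ be a bounded Borel function that vanishes outside $I$, and let $\psi:=g(H)\delta_0$. The following limits hold in $L^1(\bP)$ as $\eta\to0$.

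(i) Let $0\le t_1\le\dots\le t_n$. For bounded continuous functions $F=(F_1,\dots,F_n)$ on $\bR^d$ put $\psi_F:=F_n(X^\eta(t_n))\cdots F_1(X^\eta(t_1))\psi$. Then
$$
 \la\psi_F,\psi_{\wt F}\ra\to\int\bE_{D(E)}\Big[\prod_{j=1}^n(\overline{F_j}\wt F_j)({\sf x}(t_j))\Big]\,\rd\mu_\psi(E).
$$

(ii) For every noncommutative polynomial $P$ in the $w_\xi(t)$, $\xi\in\bR^d$, $t\ge0$, and their adjoints,
$$
 \la\psi,P(w^\eta)\psi\ra\to\int\tr P({\sf w}^{D(E)})\,\rd\mu_\psi(E).
$$

(iii) Suppose in addition that $g\in C_c^\infty$ and that $\bE\|\,|X^\eta(t)|\psi\|^2\to2dt\,\bE\int D\,\rd\mu_\psi<\infty$. Then for all $s\in\bR$
$$
 \big\la\psi,e^{is(X^\eta_1(t)-X^\eta_1(0))}\psi\big\ra\to\int\tr e^{is\sqrt{2D(E)}S_1(t)}\,\rd\mu_\psi(E).
$$
Thus at energy $E$ the displacement has the semicircle law of variance $2D(E)t$.
\end{theorem}

\noindent
{\it Remark 1.} Let $V_x$ be uniform on $[-\lambda,\lambda]$ with $\lambda>0$ small and fixed. By \cite{O}, $\Sigma$ has positive measure for every $d\ge3$. For $d=3$, Propositions 1 and 2 of \cite{G} state that (\ref{pole}) holds, with a continuous $D>0$, on the interval of absolutely continuous spectrum found in \cite{O}. Theorem 1 of \cite{G} gives the second moment required in (iii). On that interval all conclusions of Theorem \ref{thm:BM} therefore hold with $D>0$. The author of \cite{G} notes that the proof there awaits independent verification. We use \cite{O,G} only in this remark.

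\smallskip\noindent
{\it Remark 2.} Part (i) with $F=\wt F$ gives the joint law of $n$ successive position measurements. With $F\ne\wt F$ it shows that macroscopically different histories do not interfere. Correlations that are not time ordered differ from the classical ones. For example, with $T=2D|\xi|^2t$ we have $\tr{\sf w}^D_\xi(t)^2=(1-T)e^{-T}$, whereas commuting positions would give $e^{-2T}$.

\smallskip\noindent
{\it Remark 3.} Absolute continuity implies the Markov property only in combination with randomness. For $V=0$ the motion is ballistic and (\ref{CK}) is false.

\subsection{Strategy of the proof}

Replace $V_0$ by an independent copy. We compute the effect on the matrix $Q_0$ in two ways. The rank one perturbation formula gives an explicit M\"obius transformation, which changes $Q_0$ by $(1-Q_0^2)(Q_0-iy)^{-1}$ with a real $y$. On the other hand, $Q_0$ is an average over a very long time. Such an average is uncorrelated with the potential near the origin, because the energy is the only conserved quantity. Since the two potentials have the same law, the mean change must vanish. This proves that $Q_0^2=1$ on average.

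To remove the average we insert the fluctuation of $Q^2$ back into the product of Green functions. This requires the functions $f_j$ to depend on the potential, and we have to show that they hardly feel the change of a single site. Absolute continuity provides exactly this estimate.

In the time variables, $Q^2=1$ becomes a recursion for alternating products of past and future observables. It yields a free It\^o formula, which we solve by induction on the number of factors.

Several ingredients have precedents. The constraint $Q^2=1$ is familiar in physics as a saddle point condition at weak disorder \cite{W,Ef}. Relation (\ref{CK}) is a nonperturbative form of the ladder approximation of \cite{ESY1}, of the equations for $|G_{xy}|^2$ in \cite{BDH,O,YY}, and of the loop hierarchy for band matrices \cite{YaY}. The fourth moment in Lemma \ref{lm:spread} is the quantity that controls the fluctuations in \cite{BDH,O,YY}. A variation of the potential that preserves its law is also used in \cite{G}, there a diffusion at all sites controlled by weak disorder estimates. Lemma \ref{lm:bdry} is in the spirit of \cite{JL}, and similar statements appear in \cite{O,G}. Identities of the type (\ref{arc4}) are known from Voiculescu's infinitesimal characterization of freeness \cite{V}. Freeness has been found in band matrices \cite{Sh} and in noisy models of transport \cite{HB}, and it has been proposed as a signature of quantum chaos; see \cite{C}.

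Section \ref{sec:prep} proves local equilibrium and Section \ref{sec:chain} the insensitivity to one site. In Section \ref{sec:markov} we reduce Theorems \ref{thm:markov} and \ref{thm:sigma} to two key theorems, which are proved in Section \ref{sec:key}. Sections \ref{sec:time} and \ref{sec:ito} contain the proof of Theorem \ref{thm:BM}.

Unless stated otherwise, limits and $o(1)$ refer to $\eta\to0$, and random quantities converge in probability. Constants $C$ are independent of $\eta$. We denote by $\om'$ the configuration in which $V_0$ is replaced by an independent copy $V_0'$, and we set $v:=V_0'-V_0$. A prime on a random quantity means evaluation at $\om'$.

\section{Preparations}\label{sec:prep}

\subsection{Boundary values}

\begin{lemma}\label{lm:bdry}
We have $\bE\rho_0\le C$ for all $E$ and $\eta$. For almost every $E\in\Sigma$ we have $\bE|\rho_0-J_0|\to0$, and almost surely $J_{xy}\ne0$ whenever $|x-y|\le1$. Almost surely $H$ is purely absolutely continuous on $\Sigma$.
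\end{lemma}

\pf
Let $x,y$ be neighbors. The corresponding $2\times2$ block of $G(z)$ is the inverse of ${\rm diag}(V_x,V_y)-M(z)$, where $M$ is symmetric and does not depend on $V_x,V_y$. The determinant of the block and the entry $G_{xy}(z)$ are quotients of bounded analytic functions. They do not vanish identically, since both behave like $z^{-2}$ as $z\to i\infty$. So for almost every $E$ their boundary values are almost surely finite and nonzero, and
$$
 1/G_{xy}(E+i0)=(V_x-M_{xx})(V_y-M_{yy})/M_{xy}-M_{xy}.
$$
The imaginary part of the right hand side is a polynomial in $(V_x,V_y)$ that vanishes identically only if $M$ is real. If $J_x>0$, then $M$ is not real. On this event we thus have $J_{xy}\neq0$ almost surely, and then $J_y>0$ because $J$ is positive semidefinite. Hence $\{J_0>0\}$ is translation invariant, and it has probability one for almost every $E\in\Sigma$.

Next, $G_{00}(z)=(V_0-m(z))^{-1}$ with $m$ independent of $V_0$. The average of $\im(V_0-m)^{-1}$ over $V_0$ is a bounded continuous function of $m$ in the open upper half plane. This gives $\bE\rho_0\le C$. Since $\im m(E+i0)>0$, it also gives $\bE\rho_0\to\bE J_0$, and Scheff\'e's lemma gives convergence in $L^1$. The measure $\bE\mu_{\delta_0}$ therefore has a bounded density, equal to $\bE J_0/\pi$ on $\Sigma$. This leaves no mass on $\Sigma$ for a singular part.
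\qed

In particular $\rho_0$ is uniformly integrable and $1/\rho_0$ is tight as $\eta\to0$. By the spectral theorem $\|G^\zeta\phi\|\le C\|G\phi\|$, locally uniformly in $\zeta\notin\bR$. Hence
\be\label{ward}
 \eta\|G^\zeta\delta_x\|^2\le C\rho_x,\qquad\|\sqrt\eta\,G^\zeta\|_2\le C,\qquad\|\eta G^\zeta\|\le C .
\ee

\subsection{Conserved quantities}

Let $h$ be a bounded real function of finitely many $V_x$, and let $A$ be the multiplication by $x\mapsto h(T_x\om)$. Put $A_T:=T^{-1}\int_0^Te^{isH}Ae^{-isH}\rd s$.

\begin{lemma}\label{lm:cons}
There is a bounded deterministic function $q$ such that $\|(A_T-q(H)){\bf 1}_\Sigma(H)\|_2\to0$ as $T\to\infty$.
\end{lemma}

\pf
By the mean ergodic theorem, $A_T$ converges in $\|\cdot\|_2$ to the same limit $\bar A$ as $T\to+\infty$ and as $T\to-\infty$. Along a sequence $\pm T_k$ the convergence is almost surely strong. The operator $\bar A$ is bounded, self-adjoint and commutes with $H$.

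The wave operators $\Omega_\pm$ of the rank one perturbation $H'$ of $H$ exist and are complete. Since $A'-A$ has finite rank, $(A'-A)e^{-isH}\phi\to0$ as $s\to\pm\infty$ for every absolutely continuous vector $\phi$. Averaging over positive or over negative times, we obtain $\Omega_\pm^*\bar A'\Omega_\pm=\bar A$ on the absolutely continuous subspace. By completeness $\bar A'\Omega_\pm=\Omega_\pm\bar A$, so $\bar A$ commutes with the scattering operator $\Omega_+^*\Omega_-$.

In the spectral representation of $H$ on this subspace, $\delta_x$ corresponds to vectors $\gamma_x(E)$ with $\la\gamma_x,\gamma_y\ra=J_{xy}/\pi$. The scattering matrix is (\cite{Y}, Chapter 6)
$$
 1-\frac{2\pi i\,v}{1+vG_{00}(E+i0)}\,|\gamma_0\ra\la\gamma_0| .
$$
As $v\neq0$, the vector $\gamma_0$ is an eigenvector of $\bar A(E)$. Its eigenvalue $q_0(E,\om)$ is a Radon--Nikodym derivative of spectral measures and can be chosen jointly measurable. By translation, $\gamma_x$ is an eigenvector with eigenvalue $q_0(E,T_x\om)$. For $E\in\Sigma$, neighboring $\gamma_x$ are not orthogonal by Lemma \ref{lm:bdry}, so all these eigenvalues coincide. By ergodicity they equal a deterministic number $q(E)$.
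\qed

\subsection{Local equilibrium}

For $c\in\bR$ let $k_T(E,c)$ be the density of the measure $\cT\big((A_T-c){\bf 1}_{\rd E}(H)(A_T-c)\big)$. It is a quadratic polynomial in $c$, and
$$
 \int_\Sigma k_T(E,q(E))\,\rd E=\|(A_T-q(H)){\bf 1}_\Sigma(H)\|_2^2 .
$$
By Fatou's theorem on Poisson integrals, Lemma \ref{lm:cons} and Fatou's lemma, almost every $E\in\Sigma$ satisfies
\be\label{reg}
 \liminf_{T\to\infty,\ T\in\mathbb N}\;\lim_{\eta\to0}\|\sqrt\eta\,G\,(A_T-q(E))\|_2^2=\pi\liminf_Tk_T(E,q(E))=0 .
\ee
We call $E\in\Sigma$ {\it regular} if the nontangential boundary values exist almost surely, the conclusions of Lemma \ref{lm:bdry} hold, and (\ref{reg}) holds whenever $h$ is the indicator of a cylinder set with rational intervals as sides. Almost every $E\in\Sigma$ is regular. From here to the end of Section \ref{sec:key} we fix a regular energy.

A {\it field} is a family $f=f^\eta$ of random multiplication operators, bounded uniformly in $\eta$ and $\om$, that has a momentum. The momentum may depend on $\eta$ arbitrarily. We consider operators
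\be\label{W}
 W=\eta\,G^\zeta\Lambda G^{\hat\zeta},\qquad\|\Lambda\|\le C,
\ee
where $\Lambda=\Lambda^\eta$ has a momentum and $\zeta,\hat\zeta\notin\bR$ are fixed. By (\ref{ward}), $|W_{xy}|\le C\sqrt{\rho_x\rho_y}$. The field $[W]_x:=W_{xx}/(i\rho_x)$ is called the {\it local value} of $W$.

\begin{proposition}\label{prop:LE}
Let $a$ be a field whose momentum is opposite to that of $W$, and suppose that $a_y-a_0\to0$ for $|y|=1$. Then for every $h\in L^1(\bP)$,
$$
 \bE\big(h\,a_0[W]_0\big)-\bE h\;\bE\big(a_0[W]_0\big)\to0 .
$$
\end{proposition}

\pf
Write $aW=L_1\Lambda L_2$ with $L_1=\sqrt\eta\,aG^\zeta$ and $L_2=\sqrt\eta\,G^{\hat\zeta}$. We have $\|L_2(H-E)\|\le C\sqrt\eta$, and by uniform integrability
$$
 \|(H-E)L_1\|_2^2\le C\eta+C\sum_{|y|=1}\bE\,\rho_y|a_y-a_0|^2\to0 .
$$
Hence $e^{-is(H-E)}L_1-L_1$ and $L_2e^{is(H-E)}-L_2$ tend to zero in $\|\cdot\|_2$, locally uniformly in $s$. If $h$ is one of the indicators above, it follows that $\cT(AaW)=\cT(A_TaW)+o(1)$ for each $T$. Moreover,
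$$
 |\cT((A_T-q(E))aW)|\le C\|\sqrt\eta\,G\,(A_T-q(E))\|_2 .
$$
By (\ref{reg}) we get $\bE\big((h-q(E))J_0\,a_0[W]_0\big)\to0$. The case $W=\im G$, $a=1$ shows that $q(E)=\bE(hJ_0)/\bE J_0$. So there are bounded constants $c_\eta$, independent of $h$, such that $a_0[W]_0-c_\eta$ tends to zero when tested against any $hJ_0$. These functions span a dense subspace of $L^1(\bP)$, because $J_0>0$. Since $a_0[W]_0$ is bounded, the claim follows.
\qed

\section{Resampling one site}\label{sec:chain}

We call a family of random vectors $\phi=\phi^\eta\in\ell^2(\bZ^d)$ {\it spread} if $\eta\|\phi\|^2$ is tight and
$$
 \eta\sum_y|\phi_y|^2\,{\bf 1}(|\phi_y|^2>\e\rho_y)\to0\qquad\mbox{for every }\e>0 .
$$
This property survives the addition of a vector of norm $o(\eta^{-1/2})$.

\begin{lemma}\label{lm:spread}
The vector $G^\zeta\delta_0$ is spread. So are the row and the column through $0$ of any operator of the form (\ref{W}).
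\end{lemma}

\pf
Consider the finite measure $\bE\sum_y\eta|G^\zeta_{0y}|^2(\cdot)$ on pairs $(\om,y)$, and adjoin an independent copy $\hat V$ of $V_0$. By (\ref{ward}) and translation invariance, the laws of $\om$ and of $T_y\om$ under this measure have densities at most $C\rho_0$ with respect to $\bP$. These are uniformly integrable. Hence $V_y$, $G^\zeta_{yy}$, $1/\rho_y$ and $1/\rho_0$ are tight. Each fixed value of $y$ has vanishing weight, since $\eta|G^\zeta_{0y}|^2\le C\rho_0$ tends to zero almost surely.

Let $\om^y$ be $\om$ with $V_y$ replaced by $\hat V$, and let $\hat v=\hat V-V_y$. Then
\be\label{rank1}
 G^\zeta_{0y}(\om^y)=\frac{G^\zeta_{0y}}{1+\hat vG^\zeta_{yy}},\qquad
 G^\zeta_{00}(\om^y)=G^\zeta_{00}-\frac{\hat v\,(G^\zeta_{0y})^2}{1+\hat vG^\zeta_{yy}} .
\ee
We restrict to the event $\{|1+\hat vG^\zeta_{yy}|\le N,\ |\hat v|\ge1/N\}$, whose complement has small measure for large $N$. On this event the first identity shows that the law of $\om^y$ has density at most $CN^2\rho_0$.

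Now $G^\zeta_{00}$ converges almost surely, and its limit can be approximated in probability by a function of finitely many $V_x$. Such a function takes the same value at $\om$ and at $\om^y$, except for finitely many $y$. Therefore $G^\zeta_{00}(\om^y)-G^\zeta_{00}(\om)\to0$ in measure. The second identity in (\ref{rank1}) gives $G^\zeta_{0y}\to0$ in measure. This proves the first claim.

For the second claim introduce the unit vectors $g_y:=\sqrt{\eta/\rho_y}\,G\delta_y$. We have $|\la g_0,g_y\ra|^2\le\min\{1,|G_{0y}|^2/(\rho_0\rho_y)\}$, so the first part gives
\be\label{four}
 \eta\,\bE\sum_y\rho_0\rho_y|\la g_0,g_y\ra|^4\to0 .
\ee
Also $W_{xy}=\sqrt{\rho_x\rho_y}\,\la g_x,\wt\Lambda g_y\ra$ with $\|\wt\Lambda\|\le C$. On $\ell^2\otimes\ell^2$ consider
$$
 \Pi:=\sum_y\rho_y|g_y\otimes g_y\ra\la g_y\otimes g_y|,\qquad
 \cT_2(\cdot):=\bE\sum_x\la\delta_0\otimes\delta_x,\,\cdot\;\delta_0\otimes\delta_x\ra .
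$$
The functional $\cT_2$ is a trace on operators that are covariant under simultaneous translations. The Schwarz inequality yields
$$
 \bE\sum_y\frac{|W_{0y}|^4}{\rho_0\rho_y}
 =\cT_2\big(\Pi\,\wt\Lambda^{\otimes2}\,\Pi\,(\wt\Lambda^*)^{\otimes2}\big)
 \le C\,\cT_2(\Pi^2)=C\,\bE\sum_y\rho_0\rho_y|\la g_0,g_y\ra|^4 .
$$
By (\ref{four}) this is $o(1/\eta)$. Since also $\eta\sum_y|W_{0y}|^2\le C\rho_0$, the row is spread. The column is treated by taking adjoints.
\qed

\begin{definition}
A field $f$ is {\bf stable} if $\eta\sum_y\rho_y|f'_y-f_y|^2\to0$.
\end{definition}

Plane waves are stable. Stability is preserved by products, by complex conjugation and by sums of fields with equal momentum. For a stable $f$, (\ref{ward}) and Lemma \ref{lm:spread} give
\be\label{stab}
 \|(f'-f)\,\eta G^\zeta\|_{HS}\to0,\qquad\|(f'-f)\sqrt\eta\,G^\zeta\delta_0\|\to0 .
\ee

A {\it chain} is an operator $W=\eta^nG^{\zeta_0}f_1G^{\zeta_1}\cdots f_nG^{\zeta_n}$ with $n\ge1$ and stable fields $f_j$. It is of the form (\ref{W}). Its subchains and the $G^{\zeta_j}$ are the entries of the upper triangular matrix
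$$
 \bG:=(H-E-\eta{\bf Z})^{-1}\qquad\mbox{on }\ell^2(\bZ^d)\otimes\mathbb C^{n+1},
$$
where ${\bf Z}^{jj}=\zeta_j$, ${\bf Z}^{j-1,j}=f_j$ and the other entries of ${\bf Z}$ vanish. With every chain we associate the matrix $Q$ of (\ref{Q}).

\begin{lemma}\label{lm:stable}
The local value of a chain is a stable field. Moreover,
\be\label{mob}
 \bG'_{00}=\bG_{00}(1+v\bG_{00})^{-1}+o(1).
\ee
\end{lemma}

\pf
Let $\wt W$ and $\wt\bG$ be built from the operator $H$ and the fields $f'_j$. Then $\wt W-W=G^{\zeta_0}Z$, where $Z=\prod_j(f'_j\eta G^{\zeta_j})-\prod_j(f_j\eta G^{\zeta_j})$. Telescoping and (\ref{stab}) give $\|Z\|_{HS}\to0$ and $\|Z\delta_0\|=o(\sqrt\eta)$. By (\ref{ward}),
\be\label{tilde}
 \eta\sum_y\frac{|(\wt W-W)_{yy}|^2}{\rho_y}\to0,\qquad
 \eta\sum_y|(\wt W-W)_{0y}|^2\to0,\qquad(\wt W-W)_{00}\to0 .
\ee
The same holds for the transposed chain and for all subchains. So $\wt\bG_{00}=\bG_{00}+o(1)$, and every entry of $\wt\bG_{0y}$ and of $\wt\bG_{y0}$ is a spread vector in $y$. The resolvent identity reads
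\be\label{krein}
 \bG'_{yy}=\wt\bG_{yy}-\wt\bG_{y0}\;v(1+v\wt\bG_{00})^{-1}\,\wt\bG_{0y}.
\ee
The inverse is tight, because $1+v\wt\bG_{00}$ is triangular, its entries are tight, and its diagonal has nonzero limits. For $y=0$ we obtain (\ref{mob}).

For general $y$, (\ref{krein}) and its scalar version for $G$ show that
$$
 |W'_{yy}-\wt W_{yy}|+|\rho'_y-\rho_y|\le N\sum_\phi|\phi_y|^2,
$$
where $N$ is tight and independent of $y$, and $\phi$ runs over finitely many spread vectors. As local values are bounded,
$$
 \Big|\frac{W'_{yy}}{\rho'_y}-\frac{\wt W_{yy}}{\rho_y}\Big|\le C(1+N)\sum_\phi\min\Big\{1,\frac{|\phi_y|^2}{\rho_y}\Big\}.
$$
For a spread vector, $\eta\sum_y\rho_y\min\{1,|\phi_y|^2/\rho_y\}^2\to0$. Together with the first relation in (\ref{tilde}) this proves stability.
\qed

\section{Proof of Theorems \ref{thm:markov} and \ref{thm:sigma}}\label{sec:markov}

We call a field $a$ {\it inert} if $a'_0-a_0\to0$ and $a_y-a_0\to0$ for $|y|=1$. The constant $1$ is inert. The proof rests on the following two theorems.

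\begin{theorem}[The constraint holds on average]\label{thm:mean}
Let $Q$ be the matrix of a chain $W$, and let $a$ be an inert field whose momentum is opposite to that of $W$. Then for every $k\ge0$,
$$
 \bE\,\rho_0a_0\big((1-Q_0^2)Q_0^k\big)^{0n}\to0 .
$$
\end{theorem}

\begin{theorem}[The constraint holds pointwise]\label{thm:point}
For every chain $W$:

(i) $[W]_0$ changes by $o(1)$ if the same real number is added to all $\zeta_j$;

(ii) the field $[W]$ is inert;

(iii) $Q_0^2\to1$.
\end{theorem}

Since momenta may depend on $\eta$, parts (ii) and (iii) contain Theorem \ref{thm:sigma}. In the rest of this section we use only Theorem \ref{thm:mean}.

For fields of opposite momenta let $(g,f):=\bE\rho_0g_0f_0$, and let $\|f\|_\rho^2:=(\bar f,f)$. For fields of equal momentum we write $f\simeq g$ if $\|f-g\|_\rho\to0$. This is equivalent to $f_0-g_0\to0$. Define
$$
 (R(\zeta,\hat\zeta)f)_x:=\frac\eta{\rho_x}\sum_yG^\zeta_{xy}G^{\hat\zeta}_{xy}f_y=i\,[\eta G^\zeta fG^{\hat\zeta}]_x,\qquad R_b:=R(ib,-ib).
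$$
These operators preserve the momentum, and by Lemma \ref{lm:stable} they preserve stability. They are symmetric for $(\cdot,\cdot)$ and, by the Schur test, bounded in $\|\cdot\|_\rho$. We have $R_1=K_\eta$ and $bR_bf\simeq K_{b\eta}f$.

\begin{lemma}\label{lm:res}
For $\alpha=(\zeta,\hat\zeta)$ with $\im\zeta>0>\im\hat\zeta$ put $z_\alpha:=(\zeta-\hat\zeta)/(2i)$. For any two such pairs and any stable $f$,
\be\label{res}
 R(\beta)f-R(\alpha)f\simeq(z_\alpha-z_\beta)R(\alpha)R(\beta)f .
\ee
\end{lemma}

\pf
First let $\alpha=(\zeta_0,\zeta_1)$ and $\beta=(\zeta_2,\zeta_1)$. Let $g$ be a stable field with momentum opposite to that of $f$. Apply Theorem \ref{thm:mean} with $a=1$ and $k=0$ to the chain $\eta^2G^{\zeta_0}gG^{\zeta_1}fG^{\zeta_2}$. It gives $\bE\rho_0(2Q^{02}_0+Q^{01}_0Q^{12}_0)\to0$. We have
$$
 \bE\rho_0Q_0^{01}Q_0^{12}=-(g,R(\alpha)R(\beta)f).
$$
By cyclicity of $\cT$ and the resolvent identity for $G^{\zeta_2}G^{\zeta_0}$,
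$$
 2(z_\alpha-z_\beta)\,\bE\rho_0Q^{02}_0=\eta\,\cT\big((G^{\zeta_2}-G^{\zeta_0})gG^{\zeta_1}f\big)=(g,R(\beta)f-R(\alpha)f).
$$
So (\ref{res}) holds when tested against $g$. The difference of its two sides is itself stable, and we choose for $g$ its complex conjugate.

The case in which $\alpha$ and $\beta$ share the first entry follows by complex conjugation. In general choose a pair $\gamma$ that shares one entry with $\alpha$ and one with $\beta$. Modulo $\simeq$, the product
$$
 (1+(z_\gamma-z_\alpha)R(\alpha))\,R(\gamma)\,(1+(z_\gamma-z_\beta)R(\beta))
$$
then equals both $R(\alpha)(1+(z_\gamma-z_\beta)R(\beta))$ and $(1+(z_\gamma-z_\alpha)R(\alpha))R(\beta)$. This is (\ref{res}).
\qed

\noindent{\it Proof of Theorem \ref{thm:markov}.}
Let $f=e_\theta$, with $\theta$ depending on $\eta$ arbitrarily. By (\ref{res}), $R_bf\simeq K_\eta f+(1-b)K_\eta R_bf$. Iterating $N$ times gives
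$$
 K_{b\eta}f\simeq\sum_{n=1}^Nb(1-b)^{n-1}K_\eta^nf+(1-b)^NK_\eta^NK_{b\eta}f .
$$
The last term is bounded by $(1-b)^N$, and we let $N\to\infty$.
\qed

\noindent{\it Proof of Proposition \ref{prop:crit}.}
Let $e=e_{\sqrt\eta\xi}$. Take limits along any ultrafilter converging to $\eta=0$, and form the Hilbert space of stable fields of this momentum, with scalar product $\lim(\bar g,f)/\bE J_0$. There the $R_b$ are self-adjoint, and by (\ref{res}) the operator $1+(b-1)R_1$ has the inverse $1-(b-1)R_b$ for every $b>0$. Hence $0\le R_1\le1$. Let $\nu$ be the spectral measure of $R_1^{-1}-1$ in the unit vector $e$. It is a probability measure on $[0,\infty]$, and
\be\label{stieltjes}
 s(b):=\lim\frac{(\bar e,bR_be)}{\bE J_0}=\int\frac b{b+\ell}\,\nu(\rd\ell).
\ee

Assume (b) and put $m=D|\xi|^2/2$. Taylor's inequalities for the cosine give $1-m/b\le s(b)\le1-m/b+m^2/b^2$. Letting $b\to\infty$ in (\ref{stieltjes}), we find $\int\ell\,\rd\nu=m$ and then $\int\ell^2\rd\nu\le m^2$. So $\nu=\delta_m$, and $b=1$ gives (\ref{pole}).

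Assume (a) and let $\chi$ be the characteristic function of the limit. By Proposition \ref{prop:LE} with $a=\bar e$, it is deterministic. Thus $R_1e=\chi(\xi)e$, so $\nu$ is a point mass at some $\ell(\xi)$, and $\chi(\xi/\sqrt b)=b/(b+\ell(\xi))$. Continuity of $\chi$ at $0$ gives $\ell(\xi)<\infty$. Letting $b\to\infty$ shows that the limit law has finite second moments and that $\ell$ is a quadratic form. By cubic symmetry $\ell(\xi)=D|\xi|^2/2$.
\qed

If $E$ is diffusive, then $s(b)=b/(b+m)$ for all $b$, so again $\nu=\delta_m$. Thus $e$ is an eigenvector of $R_1$, and (\ref{res}) gives the self-averaging relation
\be\label{self}
 R(\alpha)\,e_{\sqrt\eta\xi}\simeq\frac{e_{\sqrt\eta\xi}}{z_\alpha+D|\xi|^2/2} .
\ee

\section{Proof of Theorems \ref{thm:mean} and \ref{thm:point}}\label{sec:key}

\subsection{The constraint on average}

Write $G_{00}(E+i0)=r+iJ_0$ and $Q=Q_0$. Then $\bG_{00}=r+iJ_0Q+o(1)$, and the same holds at $\om'$. The M\"obius map $z\mapsto z/(1+vz)$ sends $r\pm iJ_0$ to $r'\pm iJ'_0$, and by (\ref{mob}) it sends $\bG_{00}$ to $\bG'_{00}$ up to $o(1)$. In terms of $Q$ this reads
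\be\label{QQ}
 Q'-Q=(1-Q^2)(Q-iy)^{-1}+o(1),\qquad y:=\frac{1+vr}{vJ_0}\in\bR .
\ee
The inverse is bounded, as the diagonal entries of $Q$ are $\pm1$.

Let $h(\om,V'_0)$ be bounded and measurable. We apply Proposition \ref{prop:LE} once to $\bE(h|\om)$ and once to $\bE(h|\om')$. Since $\om$ and $\om'$ have the same law, we get $\bE\,h\,(a'_0Q'^{\,0n}-a_0Q^{0n})\to0$. Using $a'_0-a_0\to0$ and (\ref{QQ}),
\be\label{hQ}
 \bE\,h\,a_0\big((1-Q^2)(Q-iy)^{-1}\big)^{0n}\to0 .
\ee
Pass to a subsequence along which $(\om,a_0,Q)$ converges in law. The law of $\om$ is fixed, so the convergence extends to bounded test functions that are measurable in $\om$ and continuous in the other variables. In the limit $V_0'$ is still independent of $(\om,a_0,Q)$. By (\ref{hQ}), for almost every $\om$ the rational function
$$
 y\mapsto\bE\Big(a_0\big((1-Q^2)(Q-iy)^{-1}\big)^{0n}\,\Big|\,\om\Big)
$$
vanishes at $y=y(\om,V'_0)$ for almost every $V'_0$. These are infinitely many points, so the function is zero. Its expansion at $y=\infty$ gives $\bE(a_0((1-Q^2)Q^k)^{0n}|\om)=0$ for all $k$. Multiplying by $J_0$ and using Lemma \ref{lm:bdry}, we obtain Theorem \ref{thm:mean}.
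\qed

\subsection{Shifting the energy}

Let $\partial:=\sum_j\partial/\partial\zeta_j$. Since $\partial_\zeta G^\zeta=\eta(G^\zeta)^2$, the operator $\partial W$ is a sum of chains. Hence $f_0:=\overline{[\partial W]}$ is a stable field. Extend $\zeta_0,\dots,\zeta_n$ and $f_0,\dots,f_n$ to all integer indices with period $N=n+1$, and let $Q=Q_0$ be the corresponding infinite matrix (\ref{Q}). For an $N$-periodic upper triangular matrix $M$ put ${\rm Tr}\,M:=\sum_{j=0}^nM^{j,j+N}$. Cyclicity of $\cT$ gives
\be\label{loop}
 \|[\partial W]\|_\rho^2=-i\,\cT(f_0\,\partial W)=\bE\,\rho_0\,{\rm Tr}\,Q .
\ee

We calculate modulo matrices supported beyond the $N$-th superdiagonal. On this algebra ${\rm Tr}$ is cyclic and $1-Q^2$ is nilpotent. Therefore
$$
 \hat Q:=Q\,\big(1-(1-Q^2)\big)^{-1/2}
$$
is a fixed polynomial in $Q$. It satisfies $\hat Q^2=1$, and its diagonal part is $\sigma={\rm diag}(\sigma_j)$. The matrix $1+\hat Q\sigma$ is invertible and $\hat Q(1+\hat Q\sigma)=(1+\hat Q\sigma)\sigma$. Thus ${\rm Tr}\,\hat Q={\rm Tr}\,\sigma=0$.

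On the other hand, $\hat Q-Q$ is $1-Q^2$ times a polynomial in $Q$, and the chain from $j$ to $j+N$ has momentum zero. By Theorem \ref{thm:mean}, $\bE\rho_0{\rm Tr}(\hat Q-Q)\to0$. So (\ref{loop}) gives $[\partial W]\simeq0$. Integration along a segment proves Theorem \ref{thm:point}(i).

If all $\zeta_j$ lie in one half plane, the segment may also be vertical. Thus $R(i,i)f\simeq R(ib,ib)f$ for every $b>0$, and the right hand side is at most $C/b+o(1)$. Consequently
\be\label{S0}
 R(i,i)f\simeq0\simeq R(-i,-i)f\qquad\mbox{for every stable }f .
\ee

\subsection{The pointwise constraint}

For a field $a$ define the Dirichlet form
\be\label{dir}
 \cE_b(a):=\big\|[a,\sqrt{b\eta}\,G^{ib}]\big\|_2^2=\bE\sum_yb\eta|G^{ib}_{0y}|^2|a_y-a_0|^2 .
\ee
We call a stable field {\it slow} if $\lim_{b\to\infty}\limsup_{\eta\to0}\cE_b(a)=0$. Products and conjugates of slow fields are slow, and so are sums with equal momentum.

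\begin{lemma}\label{lm:slow}
The local value of a chain is slow. Every slow field is inert.
\end{lemma}

\pf
Let $a=[W]$ with a chain $W=\eta G^\zeta\Lambda G^{\hat\zeta}$. For $b\ge2$ let $c:=\bar a-bR_b\bar a$. Then
$$
 \cE_b(a)=2\re(c,a)+o(1),\qquad(c,a)=-i\,\cT(\Lambda\,\eta G^{\hat\zeta}cG^\zeta).
$$
In the following estimates $C$ does not depend on $b$. Let $P$ be the spectral projection of $H$ onto $[E-L\eta,E+L\eta]$. The density of states is bounded, so $\|P\|_2^2\le CL\eta$ and $\|\sqrt\eta\,G(1-P)\|_2^2\le C/L$. Splitting $G^\zeta=G^\zeta P+G^\zeta(1-P)$, we find
$$
 |(c,a)|\le C\sqrt L\;\|\eta^{3/2}GcG\|_2+CL^{-1/2}\|c\|_\rho .
$$
Here $\|c\|_\rho\le C+o(1)$. By (\ref{S0}),
$$
 \|\eta^{3/2}GcG\|_2^2=\eta\,\cT(\bar c\,\im G\,c\,\im G)=\tfrac12(\bar c,R_1c)+o(1).
$$
By (\ref{res}), $R_1c\simeq(bR_b-R_1)\bar a/(b-1)$, so this is at most $C/b+o(1)$. The choice $L=\sqrt b$ shows that $a$ is slow.

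Now let $a$ be any slow field. Since $\im G^{ib}=b\eta\,G^{ib}(G^{ib})^*$, we have
$$
 \bE\,|a_0-a_y|\,|\im G^{ib}_{0y}|=\bE\big|[a,\im G^{ib}]_{0y}\big|\le C\cE_b(a)^{1/2}.
$$
For $|y|=1$, $\im G^{ib}_{0y}\to J_{0y}\ne0$, and therefore $a_y-a_0\to0$.

Finally, $K_{b\eta}(0,\cdot)$ does not depend on $V_0$, because a change of $V_0$ multiplies the row $G^{ib}_{0\,\cdot}$ by a scalar. By (\ref{stab}), the averages of $a$ and of $a'$ against this kernel differ by $o(1)$. By slowness these averages are close to $a_0$ and to $a'_0$ in probability when $b$ is large. Hence $a'_0-a_0\to0$.
\qed

This proves Theorem \ref{thm:point}(ii). The field $x\mapsto(1-Q_x^2)^{0n}$ is a sum of products of local values, all terms having the same momentum. It is therefore inert. We use its complex conjugate as the weight $a$ in Theorem \ref{thm:mean}, with $k=0$, and get $\bE\rho_0|(1-Q_0^2)^{0n}|^2\to0$. The other entries of $1-Q_0^2$ belong to subchains. This proves (iii).
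\qed

\section{From energies to times}\label{sec:time}

We begin the proof of Theorem \ref{thm:BM}. By cutting off $g$ we may assume that $I$ is bounded, has positive measure and consists of regular diffusive energies. Let $P_I:={\bf 1}_I(H)$. From now on $E$ is random too: we use the probability measure $\bP_I$ proportional to ${\bf 1}_I(E)J_0\,\rd E\,\rd\bP$.

A {\it word} is a formal product of {\it letters}, $B=u_{\xi_1}(t_1)\cdots u_{\xi_n}(t_n)$, subject to $u_\xi(t)u_{k}(t)=u_{\xi+k}(t)$ and $u_0(t)=1$. The times are real, and the $\xi_j$ lie in a fixed countable subgroup of $\bR^d$ that contains all vectors under consideration. The momentum of $B$ is $\xi(B):=\sum_j\xi_j$. We call $B$ a {\it future} word if all $t_j\ge0$ and a {\it past} word if all $t_j\le0$. Substituting $u_\xi^\eta(t):=e^{i\xi\cdot X^\eta(t)}$ for the letters gives a unitary $B^\eta$.

\subsection{Compactness}

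Conjugation by $e_\theta$ multiplies a kernel by $e^{i\theta\cdot(x-y)}$. By dominated convergence, every bounded Borel function $\phi$ satisfies
\be\label{comm}
 \|[u^\eta_\xi(t),\phi(H)]\|_2\to0,\qquad\mbox{uniformly in }t .
\ee

\begin{lemma}\label{lm:equi}
$\displaystyle\lim_{b\to\infty}\limsup_{\eta\to0}\sup_{|t|\le1/b}\|(u^\eta_\xi(t)-u^\eta_\xi(0))P_I\|_2=0$.
\end{lemma}

\pf
Let $e=e_{\sqrt\eta\xi}$ and $\nu(\rd E_1,\rd E_2):=\cT(\bar e\,{\bf 1}_{\rd E_1}(H)\,e\,{\bf 1}_{\rd E_2}(H))$. With $s=(E_1-E_2)/\eta$, the squared norm in the lemma is $\int{\bf 1}_I(E_2)|e^{its}-1|^2\rd\nu$. For $|t|\le1/b$ we have $|e^{its}-1|^2\le8s^2/(s^2+4b^2)$. On the other hand,
$$
 \int_I\cE_b(e)\,\rd E=\iint{\bf 1}_I(E)\,b\eta\Big|\frac1{E_1-E-ib\eta}-\frac1{E_2-E-ib\eta}\Big|^2\rd E\,\rd\nu .
$$
The Poisson kernel is an approximate identity and both marginals of $\nu$ have a bounded density. Together with (\ref{comm}) for $\phi={\bf 1}_I$, this allows us to replace ${\bf 1}_I(E)$ by ${\bf 1}_I(E_2)$ at a cost $o(1)$. The $E$-integral is then $2\pi s^2/(s^2+4b^2)$. By (\ref{pole}) the left hand side tends to $\int_I2\bE J_0\,D|\xi|^2/(2b+D|\xi|^2)\,\rd E$, which vanishes as $b\to\infty$.
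\qed

Let $L=L(\eta)\to\infty$ with $L\eta\to0$, and define the value of a word at energy $E$ by
$$
 \beta_B:=\frac{\la\delta_0,B^\eta\,\im G^{iL}\,\delta_0\ra}{\im G^{iL}_{00}} .
$$
We extend $\beta$ linearly. If $A$ is a combination of words of equal momentum, the Schwarz inequality gives
\be\label{L2}
 \bE\int_I|\beta_A|^2\,\im G^{iL}_{00}\,\rd E\le\pi\|A^\eta P_I\|_2^2+o(1).
\ee
If $\phi$ is bounded and vanishes outside $I$, then in $L^2(\bP)$
\be\label{back}
 \la\delta_0,B^\eta\phi(H)\delta_0\ra=\frac1\pi\int_I\phi(E)\,\beta_B\,\im G^{iL}_{00}\,\rd E+o(1).
\ee
The weight $\im G^{iL}_{00}$ tends to $J_0$ in $L^1({\bf 1}_I\rd E\,\rd\bP)$. By (\ref{comm}), (\ref{L2}) and Lemma \ref{lm:equi}, the $\beta_B$ are bounded in mean square and asymptotically equicontinuous in the times. So along a subsequence the family $(E,(\beta_B)_B)$ converges under $\bP_I$, in finite dimensional distributions, to a limit
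$$
 \big(E,(\la B\ra)_B\big).
$$
The limit is bounded and continuous in mean square as a function of the times. Integrals over the times against integrable weights converge jointly, by approximation with finite sums. We denote expectations for the limit by $\bE$ as well.

\subsection{The constraint in the time variables}

\begin{proposition}\label{prop:arc}
If $L$ grows slowly enough, then almost surely
\be\label{one}
 \la u_\xi(t)\ra=e^{-D(E)|\xi|^2|t|}.
\ee
If the words $A_1,A_2,A_3,A_4$ are alternately past and future, in either order, then almost surely
\begin{align}
 \la A_1A_2\ra&=\la A_1\ra\la A_2\ra,\label{arc2}\\
 \la A_1A_2A_3A_4\ra&=\la A_1\ra\la A_2A_3A_4\ra-\la A_1A_2\ra\la A_3A_4\ra+\la A_1A_2A_3\ra\la A_4\ra .\label{arc4}
\end{align}
\end{proposition}

\pf
Consider the chain $W$ with $f_j=e_{\sqrt\eta\xi_j}$ and $\zeta_j\in\mathbb Q+i\sigma_j$. Let $B({\bf t})=u_{\xi_1}(t_1)\cdots u_{\xi_n}(t_n)$, $t_0=t_{n+1}=0$ and $s_j=t_j-t_{j+1}$. We claim that, jointly with the other variables, $Q_0^{0n}$ converges in law to
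\be\label{lap}
 2i^n\sigma_0\cdots\sigma_n\int\la B({\bf t})\ra\prod_{j=0}^ne^{i\zeta_js_j}{\bf 1}(\sigma_js_j>0)\,\rd{\bf t}.
\ee

Replace the last resolvent in $W$ by $G^{\zeta_n}-G^{i\sigma_nM}$, with an integer $M$, and call the result $W^M$. This changes $Q^{0n}_0$ by at most $CM^{-1/2}+o(1)$. Let ${\sf h}=(H-E)/\eta$. For the other resolvents we use $\eta G^{\zeta_j}=i\sigma_j\int_{\sigma_js>0}e^{is(\zeta_j-{\sf h})}\rd s$. This gives
$$
 W^M=\int B^\eta({\bf t})\,\eta^{-1}\kappa_{t_n}({\sf h})\prod_{j=0}^{n-1}i\sigma_je^{i\zeta_js_j}{\bf 1}(\sigma_js_j>0)\,\rd{\bf t},
$$
where $\kappa_t(x):=e^{itx}\big((x-\zeta_n)^{-1}-(x-i\sigma_nM)^{-1}\big)$. This function is integrable, and
$$
 \int\kappa_t(x)\,\rd x=2\pi i\sigma_n\big(e^{i\zeta_nt}-e^{-M|t|}\big){\bf 1}(\sigma_nt>0).
$$
For any integrable $\kappa$ the spectral theorem gives
\be\label{L1}
 \int\big|\la\delta_0,B^\eta\,\eta^{-1}\kappa({\sf h})\delta_0\ra\big|\,\rd E\le\|\kappa\|_{L^1}.
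\ee

By Theorem \ref{thm:point}(i), $W^M_{00}$ changes by $o(1)$ if $E$ is replaced by $E+\eta x$. We average over $x$ with the Poisson kernel $p_L(x)=L/(\pi(x^2+L^2))$. For fixed $L$ the change is still $o(1)$, since large $|x|$ are controlled by (\ref{L1}). There are countably many choices of the parameters, so this remains true if $L\to\infty$ slowly enough.

The averaging replaces $\kappa_t$ by $\kappa_t*p_L$. Now $\|\kappa_t*p_L-p_L\int\kappa_t\|_{L^1}\to0$ as $L\to\infty$, and $\eta^{-1}p_L({\sf h})=\im G^{iL}/\pi$. By (\ref{L1}), $W^M_{00}/(i\rho_0)$ therefore converges to (\ref{lap}) with $e^{i\zeta_ns_n}-e^{-M|s_n|}$ in place of $e^{i\zeta_ns_n}$. Letting $M\to\infty$ proves the claim.

For $n=1$, comparison of (\ref{lap}) with (\ref{self}) gives (\ref{one}). For general $n$, Theorem \ref{thm:point}(iii) says that in the limit
$$
 (\sigma_0+\sigma_n)Q^{0n}+\sum_{0<k<n}Q^{0k}Q^{kn}=0 .
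$$
We insert (\ref{lap}) for each factor. The $k$-th product is an integral with the same exponential weight, over the part of the same domain where $\sigma_kt_k>0>\sigma_kt_{k+1}$. By uniqueness of the Fourier transform in the variables $\re\zeta_j$, for almost all ${\bf t}$,
\begin{multline*}
 \tfrac12(\operatorname{sgn}t_1-\operatorname{sgn}t_n)\la B({\bf t})\ra\\
 =\sum_{k:\;t_kt_{k+1}<0}\operatorname{sgn}(t_k)\,\la u_{\xi_1}(t_1)\cdots u_{\xi_k}(t_k)\ra\,\la u_{\xi_{k+1}}(t_{k+1})\cdots u_{\xi_n}(t_n)\ra .
\end{multline*}
With one or three sign changes this is (\ref{arc2}) or (\ref{arc4}). By continuity the identities extend to the closure of each orthant.
\qed

\section{Proof of Theorem \ref{thm:BM}}\label{sec:ito}

\subsection{The limiting trace}

We restrict to rational times, so that there are countably many words. Put $\tau(B):=\bE(\la B\ra|E)$ if $\xi(B)=0$, and $\tau(B):=0$ otherwise. By (\ref{L2}) and (\ref{back}), for $\xi(B)=0$,
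$$
 \cT(B^\eta\phi(H))\to\frac1\pi\int_I\phi(E)\,\tau(B)\,\bE J_0\,\rd E .
$$
Together with (\ref{comm}) this shows that, for almost every $E$, $\tau$ is a tracial state on the algebra of words and is invariant under time shifts. We fix such an $E$, for which Proposition \ref{prop:arc} holds and all $\la B\ra$ are square integrable, and we condition on it. In this subsection and the next, $\|\cdot\|_p$ is the $L^p$ norm of $\tau$.

Let $\la B\ra_t$ be the value of the word obtained by subtracting $t$ from all times in $B$. A letter with time $0$ at the left end does not change $\beta_B$. Hence
$$
 \bE\la B\ra_t=\tau(u_{-\xi(B)}(t)B)=:\varphi_t(B).
$$

\begin{lemma}\label{lm:L4}
$\|u_\xi(t+\delta)-u_\xi(t)\|_4^2\le11D|\xi|^2\delta$ for $\delta>0$.
\end{lemma}

\pf
We may take $t=0$. Let $x=D|\xi|^2\delta$ and $w_\xi=u_\xi(\delta)u_\xi(0)^*$, and let $\vartheta$ be the conjugation by $u_\xi(0)$. Then $w_{2\xi}=w_\xi\vartheta(w_\xi)$. Put $q=w_\xi-1$ and $\wt q=w_\xi\vartheta(q)=w_{2\xi}-w_\xi$, so that $\|\wt q\|_4=\|q\|_4$. By (\ref{one}),
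$$
 \|\wt q-q\|_2^2=6-8e^{-x}+2e^{-4x}\le12x^2 .
$$
Since $\vartheta$ preserves $\tau$ and $\vartheta(q^*qq^*)=\wt q^{\,*}\wt q\,\wt q^{\,*}w_\xi$, H\"older's inequality gives
$$
 \|q\|_4^4=\tau\big((w_\xi-1)q^*qq^*\big)=\tau\big(w_\xi(q^*qq^*-\wt q^{\,*}\wt q\,\wt q^{\,*})\big)\le3\|\wt q-q\|_2\|q\|_4^2 .
$$
The claim follows.
\qed

\subsection{The free It\^o formula}

Let $B=u_{\xi_1}(t_1)\cdots u_{\xi_n}(t_n)$ be a future word. For $t\ge0$ let $B_t$ be the word with the times $\min\{t_j,t\}$. The letter $j$ is {\it active} at time $t$ if $t_j>t$. For $i<j$ let $B^{(ij)}$ consist of the letters strictly between $i$ and $j$. Let $B^{[ij]}$ be obtained from $B$ by replacing the letters $i,\dots,j$ with the single letter $u_{\xi_i+\dots+\xi_j}(\min\{t_i,t_j\})$.

\begin{proposition}\label{prop:ito}
The value $\la B\ra$ of every future or past word is deterministic. If $B$ is a future word and $A$ is a past word with $\xi(A)=-\xi(B)$, then $\tau(BA)=\varphi_0(B)\varphi_0(A)$. Moreover, between the times $t_j$,
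\be\label{ito}
 \frac{\rd}{\rd t}\tau(B_tA)=-D\sum_j|\xi_j|^2\,\tau(B_tA)-2D\sum_{i<j}\xi_i\cdot\xi_j\;\varphi_t(B_t^{(ij)})\,\tau(B^{[ij]}_tA).
\ee
Both sums run over the active letters, and all functions are extended to real $t$ by continuity.
\end{proposition}

\pf
We use induction on the number $n$ of letters of $B$. The case $n=0$ is trivial.

Let $t$ and $\delta>0$ be rational, with no $t_j$ in $(t,t+\delta)$. For each active letter write
$$
 u_{\xi_j}(t+\delta)=e^{-D|\xi_j|^2\delta}u_{\xi_j}(t)+\Delta_j .
$$
Then $\la\Delta_j\ra_t=0$ by (\ref{one}), and $\|\Delta_j\|_4\le C\sqrt\delta$ by Lemma \ref{lm:L4}. We expand $\tau(B_{t+\delta}A)$ in the $\Delta_j$. Relative to the time $t$, the $\Delta_j$ are combinations of future words, and all other factors are past words.

The term without any $\Delta_j$ yields the first sum in (\ref{ito}). Terms with one $\Delta_j$ vanish by cyclicity and (\ref{arc2}). Terms with three or more are $O(\delta^{3/2})$ by H\"older's inequality.

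A term with two factors is $(1+O(\delta))\,\tau(A_1\Delta_jA_2\Delta_i)$. Here $A_1=B^{(ij)}_t$, and $A_2$ collects the remaining letters in cyclic order. By (\ref{arc2}) and (\ref{arc4}),
$$
 \la A_1\Delta_jA_2\Delta_i\ra_t=\la A_1\ra_t\,\la\Delta_jA_2\Delta_i\ra_t .
$$
The word $A_1$ has at most $n-2$ letters, so $\la A_1\ra_t=\varphi_t(A_1)$ by the induction hypothesis. With $k=\xi(A_1)$ we obtain
$$
 \tau(A_1\Delta_jA_2\Delta_i)=\varphi_t(A_1)\,\tau(\Delta_iu_k(t)\Delta_jA_2).
$$
We may replace $u_k(t)$ by $u_k(t+\delta)$ at a cost $O(\delta^{3/2})$. By (\ref{arc2}), a letter with time $t$ at either end of a future word can be dropped from $\la\cdot\ra_t$. So (\ref{one}) gives
\begin{align*}
 \la\Delta_iu_k(t+\delta)\Delta_j\ra_t
 &=e^{-D\delta|\xi_i+k+\xi_j|^2}-e^{-D\delta(|\xi_i|^2+|k+\xi_j|^2)}\\
 &\quad-e^{-D\delta(|\xi_i+k|^2+|\xi_j|^2)}+e^{-D\delta(|\xi_i|^2+|k|^2+|\xi_j|^2)}\\
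 &=-2D\delta\,\xi_i\cdot\xi_j+O(\delta^2).
\end{align*}
One more application of (\ref{arc2}) produces the factor $\varphi_t(A_2)=\tau(B_t^{[ij]}A)$. All errors are uniform in $t$, and (\ref{ito}) follows.

The word $B^{[ij]}$ is shorter than $B$, so $\tau(B^{[ij]}_tA)=\varphi_0(B_t^{[ij]})\varphi_0(A)$. We compare (\ref{ito}) for $A$ with (\ref{ito}) for the past word $u_{-\xi(B)}(0)$. The functions $\tau(B_tA)$ and $\varphi_0(B_t)\varphi_0(A)$ solve the same linear equation and both equal $\varphi_0(A)$ at $t=0$. Hence $\tau(BA)=\varphi_0(B)\varphi_0(A)$.

Finally, let $\bar B$ be the past word obtained by reversing the signs of all $\xi_j$ and $t_j$. Since $H$ is real, $\la\bar B\ra$ is the complex conjugate of $\la B\ra$. By (\ref{arc2}),
$$
 \bE|\la B\ra|^2=\tau(B\bar B)=\varphi_0(B)\varphi_0(\bar B)=|\bE\la B\ra|^2 .
$$
So $\la B\ra$ and $\la\bar B\ra$ are deterministic, and the induction is complete.
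\qed

\subsection{Identification of the limit}

By Proposition \ref{prop:ito}, for a future word $B$ the variable $\beta_B$ converges in probability to a function $\varphi_0(B)$ of $E$ alone. This extends to real times by equicontinuity. By (\ref{comm}), (\ref{L2}), (\ref{back}) and Lemma \ref{lm:bdry},
\be\label{conv}
 \la\psi,B^\eta\psi\ra\to\int\varphi_0(B)\,\rd\mu_\psi(E)\qquad\mbox{in }L^1(\bP).
\ee
We now compute $\varphi_0(B)$ for the words that occur in the theorem. The results do not depend on the subsequence, so the full limit exists.

\medskip\noindent{\it Proof of (ii).}
Let $w_\xi(t)=u_\xi(t)u_\xi(0)^*$ and $B=\prod_lw_{k_l}(t_l)^{\epsilon_l}$ with $\epsilon_l=\pm1$. The $l$-th factor has one letter with time $t_l$, and this letter has momentum $\epsilon_lk_l$. It stands at the left end of the factor if $\epsilon_l=1$ and at the right end otherwise. Cutting the cyclic product at these ends of the factors $l$ and $m$ splits it into two products $B^{lm}$ and $B^{ml}$ of complete factors. With $A=1$, (\ref{ito}) becomes
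$$
 \frac{\rd}{\rd t}\tau(B_t)=-D\sum_l|k_l|^2\tau(B_t)-2D\sum_{l<m}\epsilon_l\epsilon_m\,k_l\cdot k_m\;\tau(B^{lm}_t)\,\tau(B^{ml}_t),
$$
where the sums run over the factors with times larger than $t$. The free It\^o rule is $\rd S_i\,M\,\rd S_j=\delta_{ij}\tr(M)\,\rd t$ for adapted $M$ \cite{BS}. It gives the same equations for the solutions of (\ref{free}). The subproducts of $B$ satisfy a finite closed system with polynomial right hand side and initial values $1$. By uniqueness, $\varphi_0(B)=\tau(B)=\tr\prod_l{\sf w}^D_{k_l}(t_l)^{\epsilon_l}$.

\medskip\noindent{\it Proof of (i).}
If the $F_j$ and $\wt F_j$ are plane waves, the scalar product is given by a word with times $t_1,\dots,t_n,t_n,\dots,t_1$. The two middle letters merge into one letter $u_\xi(t_n)$. By (\ref{ito}) it can be replaced with $e^{-D|\xi|^2(t_n-t_{n-1})}u_\xi(t_{n-1})$, which merges with its two neighbors. Iteration yields the characteristic function of $({\sf x}(t_1),\dots,{\sf x}(t_n))$. By (\ref{conv}) the claim holds for trigonometric polynomials.

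In general choose trigonometric polynomials $p_j$ with $\|p_j\|_\infty\le\|F_j\|_\infty+1$ that approximate $F_j$ on a large ball. By telescoping,
$$
 \|\psi_F-\psi_p\|\le C\sum_j\big\|(F_j-p_j)(X^\eta(t_j))\,\psi_{(p_1,\dots,p_{j-1})}\big\| .
$$
By L\'evy's continuity theorem and the case already proved, the expected square of the $j$-th term converges. Its limit is at most $C\,\bE\int\bE_{D(E)}|F_j-p_j|^2({\sf x}(t_j))\,\rd\mu_\psi$, which can be made arbitrarily small.

\medskip\noindent{\it Proof of (iii).}
We return to the norm $\|\cdot\|_2$ of $\cT$. Let $U=e^{-itH/\eta}$ and $Y=X_1^\eta(t)-X_1^\eta(0)=\sqrt\eta\,U^*[X_1,U]$. For $\kappa>0$ let $w=w^\eta_{(\kappa,0,\dots,0)}(t)$. Since $g$ is smooth, $[X_1,g(H)]$ is bounded. Thus $g(H)$ commutes with $w$ and with $Y$ up to $O(\sqrt\eta)$ in norm, and
$$
 \|(w-1-i\kappa Y)g(H)\|_2^2=\bE\sum_x\big|e^{i\kappa\sqrt\eta x_1}-1-i\kappa\sqrt\eta\,x_1\big|^2|(U\psi)_x|^2+o(1).
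$$
By (i) and the assumed convergence of the second moment, the right hand side tends to its Brownian value, which is $o(\kappa^2)$ as $\kappa\to0$. Hence $Y_\kappa:=(w-w^*)/(2i\kappa)$ satisfies
$$
 \lim_{\kappa\to0}\limsup_{\eta\to0}\|Yg(H)-g(H)Y_\kappa\|_2=0 .
$$
By Duhamel's formula, $\|e^{isY}g(H)-g(H)e^{isY_\kappa}\|_2\le|s|\,\|Yg(H)-g(H)Y_\kappa\|_2$. We may therefore replace $Y$ by $Y_\kappa$ in $\la\psi,e^{isY}\psi\ra$. Since $\|Y_\kappa\|\le1/\kappa$, part (ii) applies to $e^{isY_\kappa}$. It remains to let $\kappa\to0$: by (\ref{free}), $({\sf w}-{\sf w}^*)/(2i\kappa)\to\sqrt{2D}\,S_1(t)$. This completes the proof of Theorem \ref{thm:BM}.
\qed

\end{document}
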